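\documentclass[journal]{IEEEtran}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,bm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\e}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Qf}{\mathrm{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\bx}{\bm{x}}
\newcommand{\by}{\bm{y}}
\newcommand{\bX}{\bm{X}}
\newcommand{\bY}{\bm{Y}}
\newcommand{\Er}{E_{\mathrm{r}}}
\newcommand{\Esp}{E_{\mathrm{sp}}}
\newcommand{\Ksp}{K_{\mathrm{sp}}}

\begin{document}

\title{Ensemble-Tight Asymptotics for Guessing-Based Decoding with Abandonment via an Effective Codebook Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
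\maketitle

\begin{abstract}
Tan and Joudeh determined the second-order region of random constant composition codes on a discrete memoryless channel when the decoder guesses input sequences in order of empirical conditional entropy and gives up after a fixed number of guesses. This paper gives a shorter and more elementary proof. Suppose that $M$ codewords are drawn from a type class of size $N$ and that $m$ guesses are allowed. We show that the ensemble error probability obeys the two classical information-density bounds of channel coding, with $M$ replaced by $\max\{M,N/m\}$ up to a polynomial factor. One bound follows from the union bound and the other from a change of measure. The central limit theorem for bounded independent summands then gives the region. The converse holds for every guessing order chosen independently of the codebook. We also give short derivations of the error and strong converse exponents.
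\end{abstract}

\section{Introduction}
Let $W$ be a discrete memoryless channel (DMC) from a finite alphabet $\cX$ to a finite alphabet $\cY$. One of $M_n$ messages is to be sent in $n$ channel uses, with codewords taken from a type class of size $N_n$. A \emph{guessing-based decoder} sorts the whole type class according to the channel output and goes down the list until it meets a codeword. With \emph{abandonment}, it gives up after $m_n$ guesses. The code rate and the abandonment rate are $R_n:=\frac1n\log M_n$ and $r_n:=\frac1n\log m_n$.

Duffy, Li and M\'edard~\cite{Duffy} analyzed such decoders for additive channels. Tan and Joudeh~\cite{TJ} treated general DMCs, sorting by empirical conditional entropy. Their main result~\cite[Thm.~2]{TJ} concerns a code rate $s/\sqrt n$ below capacity and an abandonment rate $t/\sqrt n$ above $H(X|Y)$. It says that the limiting ensemble error probability is a Gaussian tail that depends only on $\min\{s,t\}$.

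The proof in~\cite{TJ} splits the error probability according to whether the sent codeword lies within the first $m_n$ guesses. It estimates the pairwise error probability from both sides, and controls the exact random coding formula on two auxiliary sets. The resulting pieces are evaluated by a central limit theorem (CLT) for the empirical mutual information and then recombined. That CLT is imported from~\cite{WIK}, where it is proved by a Taylor expansion on a typical set and the Berry--Esseen theorem.

We avoid all of these steps by merging the two parameters of the scheme into the \emph{effective codebook size}
\begin{equation}\label{eq:L}
L_n:=\max\{M_n,\;N_n/m_n\}.
\end{equation}
To see why this is the right quantity, suppose that the output is independent of the input. The decoder then names the sent message with probability at most $1/M_n$, and it reaches the sent codeword with probability at most $m_n/N_n$. It therefore succeeds with probability at most $1/L_n$, which is all that the usual change-of-measure converse requires.

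\subsection{Contributions}
\begin{enumerate}
\item Theorem~\ref{thm:bounds} bounds the ensemble error probability from both sides in terms of $L_n$ and the ordinary information density. Each bound takes one paragraph to prove.
\item The second-order theorem of~\cite{TJ}, restated as Theorem~\ref{thm:second}, then follows from the textbook CLT. The proof covers every $\varepsilon\in[0,1)$ and every DMC of positive $\varepsilon$-dispersion, and it is complete at the end of Section~\ref{sec:second}. It uses no result of~\cite{TJ} or~\cite{WIK}, no lower bound on a rank or a pairwise error probability, and no exact random coding formula.
\item Sections~\ref{sec:ee} and~\ref{sec:sce} derive the two exponents of~\cite{TJ} by a condensed form of the usual type-counting argument. The formulas are obtained outside finitely many threshold rates, at which they can fail (Example~\ref{ex:jump}).
\end{enumerate}

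The tools are classical. The upper bound in Theorem~\ref{thm:bounds} is modeled on Shannon's threshold bound~\cite{Shannon}. The lower bound applies the argument of Verd\'u and Han~\cite{VH}, with an auxiliary output distribution as in~\cite{HN,PPV}, to the ensemble as a whole. The ratio $N_n/m_n$ is familiar from list decoding~\cite{SGB}. Bounding a rank by counting types, and comparing an empirical metric with the true likelihood, are standard in universal decoding and guessing~\cite{Ziv,AM}. The maximum of the two rates already appears in the exponents of~\cite{TJ}. What we add is that this maximum can be taken at finite blocklength, before any probability is estimated.

Among more recent works, Elkayam and Feder~\cite{EF} base universal decoding on the pairwise error probability, which here is the normalized rank. Wan and Zhang~\cite{WZ} give an exact ensemble error probability for a family of binary guessing decoders with a query limit. Miyamoto, Combes and Yang~\cite{MCY} find error and complexity exponents for mismatched noise guessing.

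\subsection{Notation}
Logarithms are natural, $s\wedge t:=\min\{s,t\}$, and $|s|^+:=\max\{s,0\}$. The standard Gaussian tail function is $\Qf$, with $\Qf^{-1}(0)=+\infty$. We write $P_{\by}$ for the type of $\by$. The conditional entropy and mutual information of the joint type of $(\bx,\by)$ are $\hat H(\bx|\by)$ and $\hat I(\bx\wedge\by)$.

An input distribution $P$ gives the output distribution $PW$, the mutual information $I(P,W)$, and the variance
\[
V(P,W):=\sum_{a:P(a)>0}P(a)\,\mathrm{Var}_{Y\sim W(\cdot|a)}\Big[\log\frac{W(Y|a)}{PW(Y)}\Big].
\]
Let $C:=\max_PI(P,W)$. A maximizer is called a capacity-achieving input distribution (CAID). Let $V_{\min}$ and $V_{\max}$ be the extreme values of $V(P,W)$ over the CAIDs. The $\varepsilon$-dispersion $V_\varepsilon$ is $V_{\min}$ for $\varepsilon<1/2$ and $V_{\max}$ for $\varepsilon\ge1/2$.

\section{Setting and Preliminaries}
Let $P_n$ be a type of length-$n$ input sequences, let $\cT_n$ be its type class, and put $N_n:=|\cT_n|$ and $\kappa_n:=(n+1)^{|\cX||\cY|}$. We use the basic counting facts of the method of types~\cite[Ch.~2]{CK}. There are at most $\kappa_n$ joint types. The number of $\bx'$ for which $(\bx',\by)$ has the same joint type as $(\bx,\by)$ lies between $\kappa_n^{-1}\e^{n\hat H(\bx|\by)}$ and $\e^{n\hat H(\bx|\by)}$. Finally,
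\begin{equation}\label{eq:N}
\kappa_n^{-1}\e^{nH(P_n)}\le N_n\le\e^{nH(P_n)}.
\end{equation}

\subsection{Decoding Rule and Ensemble Error Probability}
The codewords $\bX(1),\dots,\bX(M_n)$ are independent and uniform on $\cT_n$. The rank of $\bx\in\cT_n$ given $\by$ is
\[
G(\bx|\by):=\big|\{\bx'\in\cT_n:\hat H(\bx'|\by)\le\hat H(\bx|\by)\}\big|.
\]
As in~\cite{TJ}, ties count as errors. Thus, on observing $\bY$, the decoder returns message $w$ on the event
\begin{align*}
\cD_w:={}&\{G(\bX(w)|\bY)\le m_n\}\\
&\cap\bigcap_{w'\ne w}\{G(\bX(w')|\bY)>G(\bX(w)|\bY)\}.
\end{align*}
By symmetry we may assume that $\bX:=\bX(1)$ is sent. The ensemble error probability is then $\varepsilon_n:=1-\Prb[\cD_1]$.

\subsection{Two Properties of the Rank Function}
First, for every $\by$ and every $k\ge0$,
\begin{equation}\label{eq:G1}
\big|\{\bx\in\cT_n:G(\bx|\by)\le k\}\big|\le k.
\end{equation}
Indeed, if this set is nonempty, all of its members are counted in the rank of a member with the largest $\hat H(\cdot|\by)$.

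Second, $G(\bx|\by)$ counts sequences from at most $\kappa_n$ joint types, each of which contributes at most $\e^{n\hat H(\bx|\by)}$. Since $\hat H(\bx|\by)=H(P_n)-\hat I(\bx\wedge\by)$, we get from \eqref{eq:N} that\footnote{The displayed formula for $G$ in~\cite{TJ} does not repeat the restriction to $\cT_n$. If it is read as a count over all of $\cX^n$, then \eqref{eq:G1} and \eqref{eq:G2} hold for the same reasons. Theorems~\ref{thm:bounds} and~\ref{thm:second} use nothing else about $G$.}
\begin{equation}\label{eq:G2}
G(\bx|\by)/N_n\le\kappa_n^2\,\e^{-n\hat I(\bx\wedge\by)}.
\end{equation}

\section{Non-Asymptotic Bounds}
For $\bx\in\cT_n$, define the information density
\[
\imath(\bx,\by):=\sum_{j=1}^n\log\frac{W(y_j|x_j)}{P_nW(y_j)},
\]
with the value $-\infty$ if $W^n(\by|\bx)=0$. Put $\imath_n:=\imath(\bX,\bY)$.

\begin{theorem}\label{thm:bounds}
For all $n$, $P_n$, $M_n$, $m_n$ and $\gamma\in\mathbb{R}$,
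\[
\Prb[\imath_n\le\gamma]-\frac{\e^{\gamma}}{L_n}\le\varepsilon_n\le\Prb[\imath_n\le\gamma]+2\kappa_n^2\frac{L_n}{\e^{\gamma}}.
\]
\end{theorem}

In words, $\varepsilon_n$ is close to the probability that $\imath_n$ falls below $\log L_n$, up to a shift of order $\log n$ in the threshold.

\subsection{Proof of the Achievability Part of Theorem~\ref{thm:bounds}}
Condition on $(\bX,\bY)=(\bx,\by)$. Let $J$ be the joint type of this pair, and let $B(a|b):=P_n(a)W(b|a)/P_nW(b)$ be the reverse channel. Then
\begin{equation}\label{eq:dom}
n\hat I(\bx\wedge\by)-\imath(\bx,\by)=n\sum_{a,b}J(a,b)\log\frac{J(a,b)}{P_{\by}(b)B(a|b)}\ge0,
\end{equation}
because the sum is a relative entropy. Write $g:=G(\bx|\by)$. By \eqref{eq:G1}, each other codeword has rank at most $g$ with probability at most $g/N_n$. The indicator of $g>m_n$ is at most $g/m_n$. Hence the conditional error probability is at most
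\[
\frac{M_ng}{N_n}+\frac{g}{m_n}\le2L_n\frac{g}{N_n}\le2\kappa_n^2L_n\e^{-\imath(\bx,\by)},
\]
where the last step uses \eqref{eq:G2} and \eqref{eq:dom}. Use this bound when $\imath(\bx,\by)>\gamma$, use the bound $1$ otherwise, and average.\qed

\subsection{Proof of the Ensemble Converse Part of Theorem~\ref{thm:bounds}}
Let $\overline\Prb$ be the law under which the codebook is drawn as before but $\bY\sim(P_nW)^n$ is independent of it. Under $\overline\Prb$, the events $\cD_w$ are disjoint and equally likely, so $\overline\Prb[\cD_1]\le1/M_n$. Also, $\bX$ is uniform on $\cT_n$ given $\bY$, so \eqref{eq:G1} gives $\overline\Prb[\cD_1]\le m_n/N_n$. Thus $\overline\Prb[\cD_1]\le1/L_n$. Since $\Prb$ has density $\e^{\imath_n}$ with respect to $\overline\Prb$,
\begin{align*}
1-\varepsilon_n&\le\Prb[\imath_n>\gamma]+\Prb[\cD_1\cap\{\imath_n\le\gamma\}]\\
&\le\Prb[\imath_n>\gamma]+\e^{\gamma}/L_n,
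\end{align*}
which is the lower bound.\qed

\begin{remark}
Adding the unconditional probabilities of abandonment and of confusion between codewords is too lossy for the second-order region~\cite[Remark~1]{TJ}. Above, they are added after conditioning on $(\bX,\bY)$. The resulting factor of $2$ only shifts the threshold by $\log2$.
\end{remark}

\begin{remark}\label{rem:orders}
The converse uses only \eqref{eq:G1}. It therefore holds for every guessing order chosen independently of the codebook, including orders that depend on $W$.
\end{remark}

\section{Ensemble-Tight Second-Order Rates}\label{sec:second}
For a CAID $P_X$, write $H(X|Y):=H(P_X)-C$ and
\[
s_n:=\sqrt n\,(C-R_n),\qquad t_n:=\sqrt n\,\big(r_n-H(X|Y)\big).
\]

\begin{definition}\label{def:second}
Given $(s,t)\in\mathbb{R}^2$, let $P_X$ be a CAID that attains $V_{\min}$ if $s\wedge t\ge0$ and $V_{\max}$ if $s\wedge t<0$. Call $(s,t)$ \emph{$(\varepsilon,P_X)$-achievable} if there are integers $M_n,m_n\ge1$ and types $P_n\to P_X$ with
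\begin{equation}\label{eq:comp}
H(P_n)\ge H(P_X)-o(n^{-1/2})
\end{equation}
such that
\[
\limsup_{n\to\infty}s_n\le s,\quad\limsup_{n\to\infty}t_n\le t,\quad\limsup_{n\to\infty}\varepsilon_n\le\varepsilon.
\]
Let $\mathcal{L}^*_\varepsilon(P_X,W)$ be the closure of the set of these pairs.
\end{definition}

This is \cite[Def.~2]{TJ} with one convention made explicit. The proof in~\cite{TJ} works throughout with types satisfying $\|P_n-P_X\|_1=O(1/n)$. Our achievability proof applies to every such sequence, and our converse needs only the weaker condition \eqref{eq:comp}. Some condition of this kind is necessary, as Remark~\ref{rem:comp} shows.

\begin{theorem}[{Tan and Joudeh~\cite[Thm.~2]{TJ}}]\label{thm:second}
Let $\varepsilon\in[0,1)$ and suppose that $V_\varepsilon>0$. Then
\[
\mathcal{L}^*_\varepsilon(P_X,W)=\big\{(s,t)\in\mathbb{R}^2:s\wedge t\ge\sqrt{V_\varepsilon}\,\Qf^{-1}(\varepsilon)\big\}.
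\]
\end{theorem}

The minimum of $s$ and $t$ is the maximum in \eqref{eq:L} after centering. Both parts of the theorem follow from one approximation.

\subsection{Gaussian Approximation}
Let $P_n$ converge to a CAID $P_X$, and put $v:=V(P_X,W)$,
\[
Z_n:=\frac{\imath_n-nI(P_n,W)}{\sqrt n},\quad u_n:=\frac{nI(P_n,W)-\log L_n}{\sqrt n}.
\]
The law of $\imath_n$ given $\bX=\bx$ is the same for all $\bx\in\cT_n$. It is that of a sum of $n$ independent terms with total mean $nI(P_n,W)$ and total variance $nV(P_n,W)$. A CAID satisfies $D(W(\cdot|a)\|P_XW)\le C$ for every $a$~\cite[Thm.~4.5.1]{Gallager}, so $P_XW$ is positive on every reachable output. Hence, for large $n$, the terms are bounded by a constant independent of $n$, and $V(P_n,W)\to v$.

For uniformly bounded independent summands, the Lindeberg CLT~\cite[Thm.~27.2]{Billingsley} gives $Z_n\to\mathcal{N}(0,v)$ in distribution when $v>0$. The distribution functions converge uniformly because the limit is continuous. When $v=0$, Chebyshev's inequality gives $Z_n\to0$ in probability.

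Theorem~\ref{thm:bounds} with $\gamma=\log L_n\pm n^{1/4}$ yields
\begin{align}
\varepsilon_n&\le\Prb[Z_n\le-u_n+n^{-1/4}]+o(1),\label{eq:up}\\
\varepsilon_n&\ge\Prb[Z_n\le-u_n-n^{-1/4}]-o(1).\label{eq:low}
\end{align}
Therefore, for arbitrary $M_n$ and $m_n$,
\begin{equation}\label{eq:gauss}
\varepsilon_n=\Qf(u_n/\sqrt v)+o(1)\qquad\text{if }v>0.
\end{equation}
By \eqref{eq:L} and \eqref{eq:N},
\begin{align}
u_n={}&s_n\wedge\big(t_n+\sqrt n\,[H(P_X)-H(P_n)]\big)\nonumber\\
&-\sqrt n\,[C-I(P_n,W)]+o(1).\label{eq:u}
\end{align}

It remains to account for the choice of $P_X$ in Definition~\ref{def:second}. Put $u:=s\wedge t$ and $u^*:=\sqrt{V_\varepsilon}\,\Qf^{-1}(\varepsilon)$. If $v>0$, then
\begin{equation}\label{eq:sign}
\Qf(u/\sqrt v)\le\varepsilon\iff u\ge u^*.
\end{equation}
This is clear if $v=V_\varepsilon$. Otherwise, either $u\ge0$ and $\varepsilon\ge1/2$, and both sides hold, or $u<0$ and $\varepsilon<1/2$, and both sides fail. Since $V_{\max}\ge V_\varepsilon>0$, the case $v=0$ can occur only when $u\ge0$ and $\varepsilon\ge1/2$. In that case $u\ge0\ge u^*$.

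\subsection{Proof of the Achievability Part of Theorem~\ref{thm:second}}
Let $u\ge u^*$. Because the region is defined as a closure, we may assume that $u\ne0$. Take any types with $\|P_n-P_X\|_1=O(1/n)$, and set
\[
M_n=\big\lceil\e^{nC-s\sqrt n}\big\rceil,\qquad m_n=\big\lceil\e^{nH(X|Y)+t\sqrt n}\big\rceil.
\]
We have $C>0$ since $V_\varepsilon>0$. If $H(X|Y)=0$, then $v=0$ and so $t\ge u>0$. Thus both exponents tend to infinity, rounding is negligible, and $(s_n,t_n)\to(s,t)$.

Changing a probability $p$ by $O(1/n)$ changes $p\log p$ by $O(\frac{\log n}{n})$. Both square brackets in \eqref{eq:u} are therefore $O(\frac{\log n}{n})$, so \eqref{eq:comp} holds and $u_n\to u$. If $v>0$, then \eqref{eq:gauss} and \eqref{eq:sign} give $\lim\varepsilon_n\le\varepsilon$. If $v=0$, then $u>0$ and \eqref{eq:up} gives $\varepsilon_n\to0$.\qed

\subsection{Proof of the Ensemble Converse Part of Theorem~\ref{thm:second}}
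Let $(s,t)$ be achievable. If $v=0$, we have already seen that $u\ge u^*$, so assume that $v>0$. From \eqref{eq:comp}, \eqref{eq:u} and $I(P_n,W)\le C$, we get $\limsup u_n\le u$. Then \eqref{eq:gauss} gives $\varepsilon\ge\Qf(u/\sqrt v)$, and \eqref{eq:sign} gives $u\ge u^*$. This inequality is preserved under closure.\qed

\begin{remark}
The sequence $Z_n$ is tight, and $\frac1n\log L_n=\max\{R_n,H(P_X)-r_n\}+o(1)$. By \eqref{eq:up} and \eqref{eq:low}, $\varepsilon_n\to0$ if the limit superior of this maximum is below $C$, and $\varepsilon_n\to1$ if its limit inferior is above $C$. These are the first-order thresholds and the strong converse of~\cite[Thm.~1]{TJ}.
\end{remark}

\begin{remark}\label{rem:comp}
Theorem~\ref{thm:second} would be false if only $P_n\to P_X$ were required. Take a Z-channel with crossover probability $1/2$, whose CAID puts mass $p=2/5$ on the noisy input. Let $P_n$ put mass $\lfloor np-n^{2/3}\rfloor/n$ there. Then $H(P_X)-H(P_n)$ is positive and of order $n^{-1/3}$. On the other hand, $C-I(P_n,W)=O(n^{-2/3})$, because $P_X$ is an interior maximum of a smooth function. By \eqref{eq:gauss} and \eqref{eq:u}, if $(s_n,t_n)\to(s,t)$, then $\varepsilon_n\to\Qf(s/\sqrt v)$ for every $t$. Equations \eqref{eq:gauss} and \eqref{eq:u} themselves hold at any speed of convergence.
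\end{remark}

\section{Ensemble-Tight Error Exponents}\label{sec:ee}
From now on $P_X$ is arbitrary, $P_n\to P_X$, $R_n\to R$, $r_n\to r$, and $M_n\ge2$. Put $\rho:=H(P_X)-r$. With $U$ ranging over channels from $\cX$ to $\cY$ and $\min\emptyset=+\infty$, define
\begin{align*}
\Er(c)&:=\min_U\big\{D(U\|W|P_X)+|I(P_X,U)-c|^+\big\},\\
\Esp(c)&:=\min_{U:I(P_X,U)\le c}D(U\|W|P_X),\\
\Ksp(c)&:=\min_{U:I(P_X,U)\ge c}D(U\|W|P_X).
\end{align*}
One-sided limits are written $\Esp(c-)$ and $\Ksp(c+)$. We say that a sequence $p_n$ \emph{has exponent in} $[\alpha,\beta]$ if every limit point of $-\frac1n\log p_n$ in $[0,\infty]$ lies in that interval.

\begin{theorem}[{cf.~\cite[Thm.~3]{TJ}}]\label{thm:ee}
The sequence $\varepsilon_n$ has exponent in
\[
\big[\Er(R)\wedge\Esp(\rho),\ \Er(R)\wedge\Esp(\rho-)\big].
\]
The endpoints agree except possibly when $\rho$ is the smallest rate at which $\Esp$ is finite.
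\end{theorem}

Let $\Psi_n:=G(\bX|\bY)/N_n$ and $\Lambda_n:=-\frac1n\log\Psi_n$. Given $(\bX,\bY)$, each other codeword has rank at most $G(\bX|\bY)$ with probability exactly $\Psi_n$. Hence
\begin{equation}\label{eq:exact}
1-\varepsilon_n=\E\big[\mathbf{1}\{\Psi_n\le m_n/N_n\}(1-\Psi_n)^{M_n-1}\big].
\end{equation}
The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:types}
Let $c_n\to c\in\mathbb{R}$. Then
\begin{enumerate}
\item[(a)] $\E[\e^{-n|\Lambda_n-c_n|^+}]$ has exponent $\Er(c)$;
\item[(b)] $\Prb[\Lambda_n<c_n]$ has exponent in $[\Esp(c),\Esp(c-)]$;
\item[(c)] $\Prb[\Lambda_n\ge c_n]$ has exponent in $[\Ksp(c),\Ksp(c+)]$.
\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ee}}
By \eqref{eq:exact}, $\varepsilon_n$ lies between the maximum and the sum of
\[
\E\big[1-(1-\Psi_n)^{M_n-1}\big]\quad\text{and}\quad\Prb[\Psi_n>m_n/N_n].
\]
For $p\in[0,1]$ and integers $k\ge1$, the number $1-(1-p)^k$ lies between $\frac12(1\wedge kp)$ and $1\wedge kp$. So Lemma~\ref{lem:types}(a) applies to the first quantity, with $c_n=\frac1n\log(M_n-1)\to R$. Lemma~\ref{lem:types}(b) applies to the second, with $c_n=\frac1n\log(N_n/m_n)\to\rho$. Finally, $\Esp$ is convex, so it is continuous in the interior of the half-line on which it is finite.\qed

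\section{Ensemble-Tight Strong Converse Exponents}\label{sec:sce}
The exponent of the success probability depends on the two rates only through $\bar R:=\lim\frac1n\log L_n=\max\{R,\rho\}$.

\begin{theorem}[{cf.~\cite[Thm.~4]{TJ}}]\label{thm:sce}
The sequence $1-\varepsilon_n$ has exponent in $[\Ksp(\bar R),\Ksp(\bar R+)]$. The endpoints agree for all but finitely many values of $\bar R$.
\end{theorem}

In~\cite{TJ}, the left endpoints in Theorems~\ref{thm:ee} and~\ref{thm:sce} are stated to be the exponents at all rates. The next example shows that exceptional rates do occur.

\begin{example}\label{ex:jump}
Let $W$ be the noiseless binary channel, $m_n=1$, and $0<R<H(P_X)$. Then $\rho=\bar R=H(P_X)$ and both left endpoints are zero. If $P_X$ is not uniform, then $G(\bX|\bY)=1$ for large $n$, and the error exponent is $H(P_X)-R>0$. If instead $P_n$ is uniform for even $n$, then $\bX$ ties with its complement, and $1-\varepsilon_n=0$ for those $n$.
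\end{example}

\subsection{Proof of Theorem~\ref{thm:sce}}
If $\Psi_n\le1/(2L_n)$, the integrand in \eqref{eq:exact} is at least $1-M_n\Psi_n\ge1/2$. If $\Psi_n>n^2/L_n$, it is zero when $L_n=N_n/m_n$, and it is at most $\e^{-n^2/2}$ when $L_n=M_n$. Thus
\[
\tfrac12\Prb\Big[\Psi_n\le\frac1{2L_n}\Big]\le1-\varepsilon_n\le\Prb\Big[\Psi_n\le\frac{n^2}{L_n}\Big]+\e^{-n^2/2},
\]
and Lemma~\ref{lem:types}(c) gives the first claim.

For the second, suppose that $\Ksp(c)<\Ksp(c+)$, and let $U$ attain $\Ksp(c)$. The divergence is continuous on the polytope of channels on which it is finite. So $U$ is a local maximizer of $I(P_X,\cdot)$ on this polytope, with value $c$. By convexity, $U$ then minimizes $I(P_X,\cdot)$ on the face that contains $U$ in its relative interior. There are finitely many faces, and hence finitely many such $c$.\qed

\section{Conclusion and Future Work}
To second order, a budget of $m_n$ guesses affects the ensemble error probability in the same way as a codebook of size $N_n/m_n$. This reduces the theorem of Tan and Joudeh to two classical bounds and the CLT. By Remark~\ref{rem:orders}, no guessing order chosen independently of the codebook enlarges the region. For this ensemble and regime, that answers the question in~\cite{TJ} about optimizing the ranking metric. Joint optimization of the code and the metric is not treated here. It would require a restriction on how the order may depend on the code, since otherwise the decoder could list the most likely codeword first.

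\appendix[Proof of Lemma~\ref{lem:types}]
The rank $G(\bx|\by)$ counts every $\bx'$ for which $(\bx',\by)$ has the same joint type as $(\bx,\by)$. With \eqref{eq:N}, this gives $\Psi_n\ge\kappa_n^{-1}\e^{-n\hat I(\bX\wedge\bY)}$. Together with \eqref{eq:G2}, it follows that $\Lambda_n=\hat I(\bX\wedge\bY)+o(1)$ uniformly.

Let $\mathcal{K}$ be the compact set of distributions on $\cX\times\cY$ that vanish wherever $W$ does. The joint type of $(\bX,\bY)$ lies in $\mathcal{K}$, and both $I(P,U)$ and $D(U\|W|P)$ are continuous functions of $P\times U\in\mathcal{K}$. A joint type $P_n\times U$ has probability between $\kappa_n^{-1}\e^{-nD(U\|W|P_n)}$ and $\e^{-nD(U\|W|P_n)}$~\cite[Lemma~2.6]{CK}. Each quantity in the lemma is a sum of at most $\kappa_n$ contributions, one for each joint type.

For the lower bounds on the exponents, take a subsequence along which the normalized negative logarithm has a finite limit. Refine it so that the joint type with the largest contribution converges, say to $P_X\times U$. In (a), the limit equals $D(U\|W|P_X)+|I(P_X,U)-c|^+$. In (b) and (c), it equals $D(U\|W|P_X)$, with $I(P_X,U)\le c$ and $I(P_X,U)\ge c$, respectively. In each case it is at least the stated minimum.

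For the upper bounds, fix $U$ with finite divergence, requiring $I(P_X,U)<c$ in (b) and $I(P_X,U)>c$ in (c). We may take $U(\cdot|a)=W(\cdot|a)$ whenever $P_X(a)=0$. Round each number $nP_n(a)U(b|a)$ to its floor or ceiling while preserving the sums over $b$. This gives joint types in $\mathcal{K}$ with input marginal $P_n$ that converge to $P_X\times U$. Keep only their contributions, and take the infimum over $U$. The three infima are $\Er(c)$, $\Esp(c-)$ and $\Ksp(c+)$.\qed

\end{document}
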